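# A sharp finite-sample Wilks theorem for multinomial data, and the validity of Bartlett's correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z=2nD(\hat p\|p)$ be the likelihood ratio statistic for $n$ samples from a distribution $p$ on $k$ letters. We determine, up to absolute constants, the Kolmogorov distance between $Z$ and $\chi^2_{k-1}$. If $k\ge 11$ and the expected counts exceed an absolute constant, it is of order $\min\{1,\sum_i p_i^{-1}/(n\sqrt k)\}$. Even for fixed $p$, the rate $1/n$ was not known. We also prove that Bartlett's correction works although the data are discrete. For $k\ge35$, rescaling $Z$ to have mean $k-1$ reduces the error to at most $C/(n\min_i p_i)^2$, with $C$ absolute. We obtain relative error bounds for the upper tail as well. Finally, for every log-linear model with enough degrees of freedom, the distribution function of the deviance has an expansion in powers of $1/n$, to any prescribed order, with no lattice term.

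## 1. Introduction

Let $p=(p_1,\dots,p_k)$ be a positive probability vector, let $N\sim\mathrm{Multinomial}(n,p)$, and put
$$Z=2nD(N/n\,\|\,p)=2\sum_i N_i\log\frac{N_i}{np_i}.$$
We write
$$d=k-1,\qquad \mu_i=np_i,\qquad m=\min_i\mu_i,\qquad \alpha=\sum_i\mu_i^{-1},\qquad \beta=\sum_i\mu_i^{-2}.$$
Let $F_d$ be the $\chi^2_d$ distribution function and let $\Delta(X)=\sup_x|\mathbb P(X\le x)-F_d(x)|$. Wilks' theorem says that $\Delta(Z)\to0$ for fixed $p$. Bhatt and Pensia [7] ask how quickly $Z$ inherits the structure of $\chi^2_d$. We answer this for the distribution function itself.

### 1.1 Previous results

**Concentration.** Following Mardia et al. [16] and Agrawal [1], Bhatt and Pensia showed that $Z-\mathbb EZ$ is sub-gamma with variance factor $O(k\log^4(k/\min p_i))$. Agrawal [2] improved this to $32k$. The value for $\chi^2_d$ is $2d$. These bounds give the scale of the fluctuations but not their law.

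**The rate in Wilks' theorem.** For fixed $p$, the expansion of Siotani and Fujikoshi [21] contains a lattice point remainder. Ulyanov and Zubov [22] bounded it and obtained $\Delta(Z)=O(n^{-1+1/k})$. The best rate I know of is Assylbekov's [3], which is $O(n^{-1+5/(6k-4)})$ for $k\ge9$.

For Pearson's statistic, Götze and Ulyanov [11] obtained $O(1/n)$ when $k\ge6$, by a method specific to quadratic forms. For $Z$, Puchkin and Ulyanov [20] reached $1/n$ up to logarithms by randomizing the statistic. Gaunt [10] proved a bound of order $k\alpha$ for smooth test functions and conjectured that $\alpha\to0$ suffices for convergence. His Kolmogorov bound has order $m^{-1/6}$ for fixed $k\ge3$. For growing dimension there are central limit theorems [14, 17, 19], and phase transitions are known for Gaussian models [13].

**Bartlett's correction.** For regular continuous models, rescaling the likelihood ratio statistic to have mean $d$ improves the error from $n^{-1}$ to $n^{-2}$ [5, 15, 4, 8]. Williams [23] gave the correction for contingency tables, where it is widely used. The proofs do not cover lattice data, and Frydenberg and Jensen [9] questioned on numerical evidence whether the improvement occurs there. The bounds above on the lattice remainder are larger than the $1/n$ term that the correction removes.

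### 1.2 New results

We compare $Z/q$ with $\chi^2_d$ for three choices of $q$.

| Correction | $q$ | $\varepsilon$ | $k_0$ | $j$ |
|---|---|---|---|---|
| (I) none | $1$ | $\alpha/\sqrt k$ | 11 | 1 |
| (II) Williams | $1+(\alpha-1/n)/(6d)$ | $\beta/\sqrt k$ | 35 | 1 |
| (III) exact mean | $\mathbb EZ/d$ | $\beta/k$ | 35 | 2 |

**Theorem 1.** There are absolute constants $m_0,k_1,c,C>0$ such that the following hold in each row, whenever $k\ge k_0$ and $m\ge m_0$.

(a) $\Delta(Z/q)\le C\varepsilon$.

(b) $\Delta(Z/q)\ge c\min(1,\varepsilon)$. In rows (II) and (III) we assume here that $k\ge k_1$.

(c) If $0\le u\le\sqrt d$, $(1+u)^j\varepsilon\le1$ and $x=d+u\sqrt d$, then
$$\left|\frac{\mathbb P(Z/q>x)}{1-F_d(x)}-1\right|\le C(1+u)^j\varepsilon .$$

When all $p_i\asymp1/k$, the three values of $\varepsilon$ have orders $k^{3/2}/n$, $k^{5/2}/n^2$ and $k^2/n^2$. So, as $k\to\infty$ with $m\ge m_0$, the three approximations are valid exactly when $n\gg k^{3/2}$, $n\gg k^{5/4}$ and $n\gg k$.

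**Corollary 2.** (a) For $k\ge11$ and all $n$ and $p$,
$$\Delta(Z)\le \frac C{\sqrt k}\sum_i\min\Big(1,\frac1{np_i}\Big).$$

(b) For $k\ge2$, $m\ge m_0$ and $|\lambda|\le1/4$,
$$\log\mathbb Ee^{\lambda(Z-\mathbb EZ)}=\big(1+O(\alpha/k)\big)\log\mathbb Ee^{\lambda(\chi_d^2-d)}.$$

Since $\alpha/k\le 1/m$, part (b) gives the inequality sought in [7] with the $\chi^2$ constant, up to a factor $1+O(1/m)$.

Next we treat composite hypotheses. Let $A$ be an integer $r\times k$ matrix of rank $r$ whose first row consists of ones. Let $\mathcal M$ be the log-linear model of all positive probability vectors $\pi$ with $(\log(\pi_i/p_i))_i$ in the row space of $A$. In Theorem 3 and Section 6,
$$Z=2n\inf_{\pi\in\mathcal M}D(N/n\,\|\,\pi),\qquad d=k-r.$$
Put $d_1=10$ and $d_J=J^22^{J+1}+2$ for $J\ge2$, so that $d_2=34$.

**Theorem 3.** Fix $A$ and $p$, and let $n\to\infty$.

(a) If $d\ge d_J$, there are constants $c_{il}$ such that, uniformly in $x$,
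$$\mathbb P(Z\le x)=F_d(x)+\sum_{i=1}^{J-1}n^{-i}\sum_{l=0}^ic_{il}F_{d+2l}(x)+O(n^{-J}).$$

(b) If $d\ge34$, then $\mathbb EZ=d+B/n+O(n^{-2})$ for a constant $B$, and
$$\Delta\Big(\frac Z{1+B/(nd)}\Big)=O(n^{-2}).$$

(c) If $d\ge38$, the last bound remains true with $B$ replaced by an estimate $f(AN/n)$, for any $f$ that is smooth near $Ap$ and satisfies $f(Ap)=B$.

For the test of independence in a two-way table, $Z$ is the statistic for the cells minus those for the two margins. Formula (9) below then gives $B=\frac16(\sum_a p_{a+}^{-1}-1)(\sum_b p_{+b}^{-1}-1)$. So (c) applies to the Williams-corrected $G$-test with estimated margins.

**Scope.** Some lower bound on $d$ is necessary. For a simple hypothesis $Z$ has an atom of mass at least $cn^{-d/2}$, so an error $O(n^{-J})$ requires $d\ge2J$. I do not claim that our thresholds are optimal, and the $m_0$ given by the proof is large.

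Pearson's statistic has no analogue of Theorem 3(b). For uniform $p$ it takes values in a progression of step $2k/n$, so it has atoms of mass at least $c_k/n$.

**Method.** As in work on quadratic forms [6], we use Esseen's inequality and bound the characteristic function by exponential sums. A quadratic phase can resonate at frequency of order $n$. The phase $x\log x$ has no vanishing higher derivative, and this gives cancellation at every polynomial frequency. Thus the non-quadratic terms, which obstructed earlier proofs, are what make the correction work.

## 2. Preliminaries

In Sections 2–5, constants are absolute unless stated otherwise. We choose $m_0$ last and sufficiently large. Except in the proof of Corollary 2(a), we assume $\mu,m\ge m_0$. The following are immediate or follow from Cauchy–Schwarz:
$$n\ge km,\quad \frac{k^2}n\le\alpha\le \frac km,\quad \beta\le\frac\alpha m,\quad \alpha^2\le k\beta,\quad \frac\alpha n\le\frac\beta k\le\frac1{m^2}.\tag{1}$$

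We use Esseen's inequality [18, Ch. V]. Let $F$ be a distribution function, and let $H$ have bounded variation, with $H(-\infty)=0$, $H(\infty)=1$ and $|H'|\le K$. Then their Fourier–Stieltjes transforms satisfy, for every $T>0$,
$$\sup|F-H|\le C\int_{-T}^T|\hat F(t)-\hat H(t)|\frac{dt}{|t|}+\frac{CK}T .$$

Define
$$Y_\mu(x)=x\log\frac x\mu-x+\mu,\qquad a(x)=\frac{x^xe^{-x}}{\Gamma(x+1)},\qquad a(0)=1.$$
For $|\arg x|\le\pi/4$, Stirling's series gives
$$a(x)\sim(2\pi x)^{-1/2}\Big(1-\frac1{12x}+\frac1{288x^2}+\cdots\Big).$$
For $s$ in the strip $\mathcal S=\{1/4\le\Re s\le2\}$, put $y=1/s-1$ and
$$g_{\mu,s}(x)=a(x)e^{-sY_\mu(x)},\qquad \phi_\mu(s,\theta)=\sum_{x\ge0}g_{\mu,s}(x)e^{i\theta(x-\mu)} .$$
On the integers, $|g_{\mu,s}(x)|\le C\mu^{-1/2}\exp(-c\min\{(x-\mu)^2/\mu,\,|x-\mu|\})$. Hence, as a sequence extended by zero, $g=g_{\mu,s}$ satisfies
$$\|g\|_1\le C,\quad \|g\|_\infty\le C\mu^{-1/2},\quad \|g\|_2\le C\mu^{-1/4},\quad \|(x-\mu)g\|_2\le C\mu^{1/4}.\tag{2}$$

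The Poisson$(\mu)$ mass function is $g_{\mu,1}$, and $V:=Z/2=\sum_iY_{\mu_i}(N_i)$. The classical representation of the multinomial by conditioned Poisson variables (see [14, 17]) gives
$$L(s):=\mathbb Ee^{(1-s)V}=\frac{(g_{\mu_1,s}*\cdots*g_{\mu_k,s})(n)}{a(n)}=\frac1{2\pi a(n)}\int_{-\pi}^\pi\prod_i\phi_{\mu_i}(s,\theta)\,d\theta.\tag{3}$$

## 3. Low frequencies

**Lemma 4.** Let $c_0>0$ be a sufficiently small absolute constant. Let $s\in\mathcal S$ with $|s|\le\mu^{1/4}$, and put $\rho=c_0|s|^{-2}$.

(i) For real $|\theta|\le\pi$, we have $|\phi_\mu(s,\theta)|\le C\exp(-c\mu\theta^2/|s|^2)$.

(ii) For complex $\theta$ such that $w=i\theta/s$ satisfies $|w|\le\rho$,
$$\phi_\mu(s,\theta)=s^{-1/2}\exp\Big\{s\mu(e^w-1-w)+\frac{ye^{-w}}{12\mu}+\frac{y(1+y)e^{-2w}}{12\mu^2}+O(\mu^{-3})\Big\}.$$
The error term is analytic in $(s,w)$ and vanishes at $s=1$.

*Proof.* In both cases $|\Re\theta|\le\pi$ and $|\Im\theta|\le c_0/|s|$. Put $H(x)=g_{\mu,s}(x)e^{i\theta(x-\mu)}$ and $h(\zeta)=(1+\zeta)\log(1+\zeta)-\zeta$.

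Let $x=\mu(1+\xi+i\eta)$ with $|\xi|\le\frac12$ and $|\eta|\le\frac14$. Then $Y_\mu(x)=\mu h(\xi+i\eta)$, $h(\xi)\ge c\xi^2$, and $|h(\xi+i\eta)-h(\xi)|\le C|\eta|(|\xi|+|\eta|)$. The inequality of arithmetic and geometric means gives
$$|H(x)|\le C\mu^{-1/2}\exp\big\{\mu\big(-c_1\xi^2+C_1|s|^2\eta^2-\eta\,\Re\theta+C_1(\Im\theta)^2\big)\big\}.\tag{4}$$
Put $\eta_0=c_2|s|^{-2}$, where $c_2=\min(1/C_1,1/64)$.

Let $x_-$ and $x_+$ be the extreme points of $(\mathbb Z+\frac12)\cap[\mu/2,3\mu/2]$. The terms of $\phi_\mu$ outside $[x_-,x_+]$ sum to $O(e^{-c\mu})$. Let $\Gamma_\pm$ run from $x_-$ to $x_+$ along the other three sides of the rectangle with base $[x_-,x_+]$ and height $\pm\mu\eta_0$. By the residue theorem,
$$\sum_{x_-<x<x_+}H(x)-\int_{x_-}^{x_+}H(x)\,dx=\sum_\pm\int_{\Gamma_\pm}\frac{H(x)\,dx}{e^{\mp2\pi ix}-1}.$$
On $\Gamma_\pm$ the denominator has modulus at least $ce^{2\pi\mu|\eta|}$. Also $C_1|s|^2\eta^2\le|\eta|$ there, and either $|\xi|\ge1/3$ or $|\eta|=\eta_0$. So (4) gives
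$$\phi_\mu(s,\theta)=\int_{x_-}^{x_+}H(x)\,dx+O(e^{-c\mu/|s|^2}),\tag{5}$$
where $c$ does not depend on $c_0$ once $c_0$ is small.

For (i), move the path to $\eta=\eta_0\theta/\pi$ and apply (4). The vertical sides contribute $O(e^{-c\mu})$.

For (ii), put $\nu=\mu e^w$. Then
$$H(x)=e^{s\mu(e^w-1-w)}\,a(x)\,e^{-s\nu h(x/\nu-1)}.$$
Move the path in (5) to the polygon with vertices $x_-,\ 2\nu/3,\ 4\nu/3,\ x_+$. On its outer segments $|\xi|\ge1/4$ and $|\eta|\le2\rho$, so they contribute $O(e^{-c\mu})$. We have $|s\mu(e^w-1-w)|\le4c_0^2\mu/|s|^2$. Thus all errors so far are still $O(e^{-c\sqrt\mu})$ after division by $e^{s\mu(e^w-1-w)}$.

On the middle segment put $x=\nu(1+\zeta)$ with $\zeta$ real, and substitute $h(\zeta)=z^2/2$:
$$\zeta=z+\frac{z^2}6-\frac{z^3}{72}+\frac{z^4}{270}-\frac{23z^5}{17280}+\cdots .$$
The even parts of $(1+\zeta)^{-1/2}\zeta'$ and $(1+\zeta)^{-3/2}\zeta'$ are, respectively,
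$$1+\frac{z^2}{12}+\frac{25z^4}{864}+\cdots\qquad\text{and}\qquad 1+\frac{13z^2}{12}+\cdots.$$
Since $\Re(s\nu)\ge\mu/8$, we may truncate the Stirling and Taylor series, and extend the integral to $\mathbb R$, with absolute error $O(\mu^{-4})$. For each $l\ge0$,
$$\sqrt{\frac\nu{2\pi}}\int_{\mathbb R}z^{2l}e^{-s\nu z^2/2}dz=s^{-1/2}\frac{(2l-1)!!}{(s\nu)^l}.$$
Using $|s|^{1/2}\le\mu$, we obtain
$$s^{1/2}e^{-s\mu(e^w-1-w)}\phi_\mu(s,\theta)=1+\frac y{12\nu}+\frac{25s^{-2}-26s^{-1}+1}{288\nu^2}+O(\mu^{-3}).$$
The last numerator equals $24y+25y^2$. The left side is analytic and equals $1$ at $s=1$. Taking the principal logarithm proves (ii). ∎

**Proposition 5.** Let $k\ge2$ and $b=(\alpha-1/n)/12$. The function $L$ has no zero in $\{s\in\mathcal S:|s|\le m^{0.24}\}$. On this set, the branch of $\log L$ that vanishes at $1$ satisfies
$$\log L(s)=-\frac d2\log s+by+\frac\beta{12}\,y(1+y)+O\Big(\frac\beta m+\frac\beta k\Big).\tag{6}$$

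*Proof.* Call a quantity *negligible* if it is $O(e^{-cn\rho^2})$. We have $n\rho^2\ge c\max(km^{0.04},n^{0.04})$. So a negligible quantity remains negligible when multiplied by $(C|s|)^k$, by $e^{C\alpha}$, or by a fixed power of $n$. By Lemma 4(i), the range $|\theta|\ge|s|\rho/8$ in (3) is negligible.

Near $w=0$ define a conformal coordinate $v$ by $e^w-1-w=-v^2/2$, so that $w=iv+v^2/6-iv^3/36+\cdots$. Then $d\theta=s\,\mathcal B(v)\,dv$, where $\mathcal B(v)=1-iv/3-v^2/12+\cdots$. By Lemma 4(ii), up to a negligible term,
$$L(s)=\frac{s^{1-k/2}}{2\pi a(n)}\int e^{-nsv^2/2+R(v)}\,\mathcal B(v)\,dv .$$
The path lies in $|v|<\rho/4$ and has endpoints $\pm(\rho/8)e^{-i\arg s}+O(\rho^2)$. The function
$$R(v)=\frac{\alpha y}{12}e^{-w}+\frac{\beta y(1+y)}{12}e^{-2w}+O(\beta/m)$$
is analytic on $|v|\le\rho/2$. Cauchy's estimates and (1) give
$$|R|+|R'|+|R''|\le C(\alpha+\beta\rho^{-2})\le C\alpha\qquad(|v|\le\rho/4).$$

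By Rouché's theorem, $nsv=R'(v)$ has exactly one root $v_*$ in this disc, and $|v_*|\le C\alpha/n\le\rho^2$. The critical value satisfies
$$K:=R(v_*)-nsv_*^2/2=R(0)+O(\alpha^2/n).$$

Move the path to the segment $v=v_*+s^{-1/2}z$, with $z$ real and $|z|\le|s|^{1/2}\rho/8$. Its ends can be joined to the old endpoints within distance $O(\rho^2)$ of the arcs
$$\{\pm(\rho/8)e^{-i\gamma\arg s}:\ \tfrac12\le\gamma\le1\}.$$
On these arcs $\Re(sv^2)\ge|v|^2\,\Re s\ge\rho^2/256$. A displacement of size $O(\rho^2)$ changes $sv^2$ by $O(|s|\rho^3)=O(c_0\rho^2)$, with constants independent of $c_0$. So the joining paths are negligible.

On the segment, the exponent is $K-nz^2/2+O(\alpha z^2)$. Also $\mathcal B(v)$ equals $1-z^2/(12s)+O(z^4+\alpha/n)$ plus an odd cubic polynomial in $z$ with bounded coefficients. Since $n^{-2}\le\alpha/n\le m^{-2}$, the integral equals
$$s^{-1/2}\sqrt{2\pi/n}\;e^K\Big(1-\frac1{12ns}+O(\alpha/n)\Big).$$
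Stirling's formula for $a(n)$ now gives
$$L(s)=s^{-d/2}e^K\Big(1-\frac y{12n}+O(\alpha/n)\Big).$$
The value $K$ is continuous in $s$ and vanishes at $s=1$, so taking logarithms gives the stated branch. Finally, $\alpha^2/n\le\beta/m$ and $\alpha/n\le\beta/k$ by (1). ∎

## 4. High frequencies

Put $\Psi_\mu(s)=\sup_{\theta\in\mathbb R}|\phi_\mu(s,\theta)|$. This is the operator norm of convolution with $g_{\mu,s}$ on $\ell^2(\mathbb Z)$, and it is at most $C$ by (2). Let $\kappa_1=1/8$, and let $\kappa_J=1/(J2^{J+1})$ for $J\ge2$.

**Lemma 6.** If $s\in\mathcal S$ and $t=|\Im s|$ satisfies $1\le t\le\mu^J$, then
$$\Psi_\mu(s)\le C_J\big(t^{-1/2}+\mu^{-\kappa_J}\log^3\mu\big).$$

*Proof.* Put $\ell=\log\mu$ and $M=\ell\sqrt\mu$. The terms with $|x-\mu|>M$ contribute $O(1/\mu)$. On the remaining integers, $a(x)$ is decreasing and $O(\mu^{-1/2})$, while $e^{-\Re s\,Y_\mu(x)}$ is unimodal and at most $1$. By partial summation it suffices to bound $\mu^{-1/2}|S|$, where
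$$S=\sum_{x\in I}e^{2\pi if(x)},\qquad f(x)=\frac{tY_\mu(x)+\theta x}{2\pi},$$
uniformly over real $\theta$ and intervals $I\subset[\mu-M,\mu+M]$. For $l\ge2$, the derivative $f^{(l)}$ has constant sign and size $\asymp_l t\mu^{1-l}$ there.

We use three classical estimates, valid for any smooth real phase on an interval of length at most $2M$ [12, Theorems 2.1 and 2.2, Lemma 2.5].

- **(E1)** If $f'$ is monotone and has distance at least $\lambda$ from $\mathbb Z$, then $|S|\le C/\lambda$.
- **(E2)** If $|f''|\asymp\lambda$, then $|S|\le C(M\lambda^{1/2}+\lambda^{-1/2})$.
- **(E3)** For $1\le H\le M$, we have $|S|^2\le C\frac MH\big(M+\sum_{1\le h\le H}|S_h|\big)$. Here $S_h$ is the sum with phase $f_h(x)=f(x+h)-f(x)$ over $I\cap(I-h)$.

*Case $t\le\mu^{3/4}$.* By (E2), $\mu^{-1/2}|S|\le C(\ell\mu^{-1/8}+t^{-1/2})$.

*Case $\mu^{3/4}<t\le\mu$.* Put $\lambda=t/(2\pi\mu)$, so that $\lambda M\ge1$. Use (E3) with $H=M$. The derivative
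$$f_h'(x)=\frac t{2\pi}\log(1+h/x)=\lambda h+O(\lambda\ell^2)$$
is monotone, and $|f_h''|\asymp\lambda h/\mu$. Group the values of $h$ according to the integer $l$ nearest to $\lambda h$. Then $0\le l\le2\lambda M\le M$.

Within a group, (E1) gives $|S_h|\le C/(\lambda|h-l/\lambda|)$ when $|h-l/\lambda|\ge C\ell^2$. These terms sum to $O(\ell/\lambda)$ per group, and to $O(M\ell)$ in all.

Each group has $O(\ell^2)$ other terms. For $l=0$ each is $O(M)$. For $l\ge1$ each is $O(\ell\sqrt l+\sqrt{\mu/l})$ by (E2). Summing over $l$ gives $|S|^2\le C\ell^3M^{3/2}$. Hence $\mu^{-1/2}|S|\le C\mu^{-1/8}\ell^3$.

*Case $t=\mu^\tau$ with $1<\tau\le J$.* Apply (E3) $\nu$ times with the same $H$, using Cauchy–Schwarz between steps. The phase differenced by $h_1,\dots,h_\nu$ has second derivative of size $\asymp_\nu th_1\cdots h_\nu\,\mu^{-\nu-1}$. Apply (E2) and average over the $h_i$. With $\Lambda=tH^\nu\mu^{-\nu-1}$, this gives
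$$|S/M|^{2^\nu}\le C_\nu\big(H^{-1}+\Lambda^{1/2}+M^{-1}\Lambda^{-1/2}\big).\tag{7}$$

If $\tau\le3/2$, take $\nu=1$ and $H=\mu^{1/4}$. Then $\mu^{-3/4}\le\Lambda\le\mu^{-1/4}$, and (7) gives $|S|\le CM\mu^{-1/16}=CM\mu^{-\kappa_2}$.

If $\tau>3/2$, take $\nu=\lceil\tau\rceil$ and $H=\mu^{(\nu+1/2-\tau)/\nu}$. Then $\Lambda=\mu^{-1/2}$ and $\mu^{1/(2\nu)}\le H\le\mu^{1/2}$. So (7) gives $|S|\le C_\nu M\mu^{-\kappa_\nu}$, and $\kappa_\nu\ge\kappa_J$. ∎

The next lemma shows that conditioning on the sample size costs only two cells, however unequal the $\mu_i$ are.

**Lemma 7.** Let $s\in\mathcal S$, and let $\Pi$ be the largest product of $k-2$ of the numbers $\Psi_{\mu_i}(s)$. Then $|L(s)|\le Ck^{3/2}\,\Pi$.

*Proof.* Order the cells so that $\mu_1\ge\mu_2\ge\cdots$. Put $g_i=g_{\mu_i,s}$, $G=g_2*\cdots*g_k$ and $n'=n-\mu_1$. By (2), $\|G\|_2\le C\mu_2^{-1/4}\Pi$.

The sequence $(x-n')G(x)$ is the sum over $i\ge2$ of the convolutions in which $g_i$ is replaced by $(x-\mu_i)g_i$. So $\|(x-n')G\|_2\le Ck\mu_2^{1/4}\Pi$. Cauchy–Schwarz with the weight $1+(x-n')^2/\mu_2$ gives
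$$\|G\|_1\le C\mu_2^{1/4}\big(\|G\|_2+\mu_2^{-1/2}\|(x-n')G\|_2\big)\le Ck\,\Pi.$$
By (3), $|L(s)|\le\|g_1\|_\infty\|G\|_1/a(n)\le C\sqrt{n/\mu_1}\,k\,\Pi$, and $n/\mu_1\le k$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

We compare $V=Z/2$ with $W=q\chi^2_d/2$, whose transform is
$$L_q(s):=\mathbb Ee^{(1-s)W}=s^{-d/2}\big(1-(q-1)y\big)^{-d/2}.\tag{8}$$
Differentiating (6) at $s=1$, using Cauchy's estimate, gives
$$\mathbb EZ=d+2b+O(\beta).\tag{9}$$
Thus $q=1+2b/d+O(\beta/k)$ in rows (II) and (III). In every row, $|q-1|\le C/m$ and $d(q-1)^2\le C\beta$ by (1).

On the domain of Proposition 5, (6) and (8) give
$$\mathcal E(s):=\log\frac{L(s)}{L_q(s)}=by+\frac\beta{12}y(1+y)+\frac d2\log\big(1-(q-1)y\big)+O\Big(\frac\beta m+\frac\beta k\Big).\tag{10}$$
So $\mathcal E=O(\alpha)$ in row (I), and $\mathcal E=O(\beta)$ in the other rows. In row (III), $V$ and $W$ have the same mean. In every row, therefore,
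$$|\mathcal E|\le C\varepsilon k^{j/2},\quad\text{and $\mathcal E$ vanishes to order at least $j$ at $s=1$.}\tag{11}$$

### Parts (a) and (c)

Fix $u$ and $x$ as in (c). Part (a) is trivial if $\varepsilon>1$, and otherwise it will follow from the case $u=0$. Put $\tau=(1-d/x)/q$ and $\sigma=1-\tau$. Then $0.4\le\sigma\le1$ and $\tau\le Cu/\sqrt k$.

Let $V_\tau$ and $W_\tau$ have the laws of $V$ and $W$ tilted by $e^{\tau z}$. Their characteristic functions are
$$\Phi(t)=\frac{L(\sigma-it)}{L(\sigma)},\qquad \Phi_0(t)=\frac{L_q(\sigma-it)}{L_q(\sigma)}.$$
The variable $W_\tau$ is gamma with shape $d/2$, mean $v=qx/2$, and scale in $[0.9,2.2]$. Its density is at most $C/\sqrt k$ everywhere and at least $c/\sqrt k$ on $[v,v+\sqrt k]$. Also $|\Phi_0(t)|\le(1+t^2/2)^{-d/4}$.

*The range $|t|\le t_0:=m^{0.24}/2$.* Put $\omega=\sqrt k\min(|t|,1)$. By (11) and Cauchy's estimates,
$$|\mathcal E(\sigma)|\le C\varepsilon u^j,\qquad |\mathcal E(\sigma-it)-\mathcal E(\sigma)|\le C\varepsilon\,\omega\,(u+\omega)^{j-1}.\tag{12}$$
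The second bound is at most $C+\omega^2/100$, because $(1+u)^j\varepsilon\le1$, and $\varepsilon\le m^{-2}$ when $j=2$. Since $e^{\omega^2/100}\le(1+t^2/2)^{d/8}$, we get
$$|\Phi(t)-\Phi_0(t)|\le C\varepsilon(1+u)^{j-1}\,\omega(1+\omega)\,(1+t^2/2)^{-d/8}.$$
The integral of the right side against $dt/|t|$ is at most $C\varepsilon(1+u)^{j-1}$.

*The range $t_0\le|t|\le T$.* In rows (I), (II) and (III) take, respectively,
$$(J,T)=(1,m),\qquad(2,m^2),\qquad\big(2,\sqrt k/(10\beta)\big).$$
In each case $1/(T\sqrt k)\le10\varepsilon$, $T\le m^2k$ and $\varepsilon\ge m^{-J}/k$.

Call cell $i$ *good* if $\mu_i^J\ge T$. All cells are good in rows (I) and (II). In row (III) at most $\lfloor\sqrt k/10\rfloor$ cells are not good, since each has $\mu_i^{-2}>10\beta/\sqrt k$. For a good cell, Lemma 6 gives $\Psi_{\mu_i}(\sigma-it)\le Cm^{-\gamma}$, where $\gamma=0.12$ if $J=1$ and $\gamma=0.062$ if $J=2$.

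Any $k-2$ cells include at least $k'=\max(k_0-2,k/2)$ good ones. Since $9\cdot0.12>1$ and $33\cdot0.062>2$, we have $\gamma k'\ge J+ck$. Lemma 7 and $L(\sigma)\ge1$ now give
$$|\Phi(t)|\le C^km^{-J-ck}.$$
The same bound holds for $|\Phi_0(t)|\le(C/t_0)^{d/2}$. So this range contributes to Esseen's integral at most
$$C^km^{-J-ck}\log(m^2k)\le m^{-J}/k\le\varepsilon .$$

Esseen's inequality therefore yields
$$\sup_z|\mathbb P(V_\tau\le z)-\mathbb P(W_\tau\le z)|\le C\varepsilon(1+u)^{j-1}.\tag{13}$$
For $u=0$ we have $\tau=0$, which proves (a).

For (c), let $\psi(z)=e^{-\tau(z-v)}\mathbf 1\{z>v\}$. Undoing the tilt gives
$$\frac{\mathbb P(V>v)}{\mathbb P(W>v)}=e^{\mathcal E(\sigma)}\,\frac{\mathbb E\psi(V_\tau)}{\mathbb E\psi(W_\tau)}.$$
The function $\psi$ has total variation at most $2$, and the lower bound on the density gives $\mathbb E\psi(W_\tau)\ge c/(1+u)$. Now (12) and (13) prove (c).

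### Part (b)

Expand $\mathcal E$ as a power series in $y$ on $|y|\le1/2$, and let $e_j$ be the coefficient of $y^j$. Put $\beta'=\beta/m+\beta/k$. By (10) and Cauchy's estimates, in the three rows respectively,
$$e_1=b+O(\beta),\qquad e_1=\frac\beta{12}+O(\beta'),\qquad e_2=\frac\beta{12}-\frac d4(q-1)^2+O(\beta').$$
By (1), $b\asymp\alpha$, and in row (III) we have $\frac d4(q-1)^2=(b+O(\beta))^2/d\le\beta/100$. So $e_j\asymp\varepsilon k^{j/2}$ in each row, provided $k_1$ is large.

Fix a smooth probability density $\varphi$ supported in $[1,2]$. The function $z\mapsto\int\varphi(\xi)e^{i\lambda\xi(z-\mathbb EW)}d\xi$ has finite total variation, independent of $\lambda>0$. Comparing its expectations at $V$ and $W$ gives
$$C\Delta(Z/q)\ge\Big|\int\varphi(\xi)\;\mathbb Ee^{i\lambda\xi(W-\mathbb EW)}\,\big(e^{\mathcal E(1-i\lambda\xi)}-1\big)\,d\xi\Big|.$$
Take $\lambda=\delta/(\sqrt k\max(1,\varepsilon))$ with $\delta$ a small absolute constant, and recall that $\varepsilon\le1$ when $j=2$. By (11) and $\operatorname{Var}W\le k$, the integrand equals $\varphi(\xi)\,e_j\,(i\lambda\xi)^j(1+O(\delta))$. So the integral has modulus at least $c\,\delta^j\min(1,\varepsilon)$. This completes the proof of Theorem 1. ∎

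### Proof of Corollary 2

(a) Put $\varepsilon'=k^{-1/2}\sum_i\min(1,1/\mu_i)$. Call a cell *small* if $\mu_i<2m_0$, and let $l$ be the number of small cells. Then $l/\sqrt k\le2m_0\varepsilon'$. If $l=0$, Theorem 1 applies. If $l>\sqrt k/10$, the claim is trivial. So assume $1\le l\le\sqrt k/10$, which forces $k-l\ge0.99k\ge99$.

Let $N'$ be the total count in the cells that are not small. By Markov's inequality, $\mathbb P(N'<n/2)\le2l/(k-l)$.

The chain rule gives $Z=Z_1+Z_2$, where $Z_1$ is the statistic obtained by merging all cells that are not small. Since relative entropy is at most the $\chi^2$-divergence, $\mathbb EZ_1\le2l$. Given the small counts, $Z_2$ is the statistic for $N'$ samples on the other $k-l$ cells. When $N'\ge n/2$, their expected counts are at least $\mu_i/2\ge m_0$. So Theorem 1(a) gives
$$\mathbb P(Z\le x)=\mathbb EF_{d-l}(x-Z_1)+O(\varepsilon').$$
On the other hand, $F_d(x)=\mathbb EF_{d-l}(x-\chi^2_l)$. The function $F_{d-l}$ is $C/\sqrt k$-Lipschitz, so the two expectations differ by $O(l/\sqrt k)=O(\varepsilon')$.

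(b) In row (I), (11) holds for every $k\ge2$. The two logarithms in (b) differ by $\mathcal E(1-2\lambda)+2\lambda\mathcal E'(1)=O(\alpha\lambda^2)$. The one for $\chi_d^2$ is of order $k\lambda^2$. ∎

## 6. Proof of Theorem 3

Constants may now depend on $A,p,J$ and $f$. We write $O(n^{-\infty})$ for a term smaller than every power of $1/n$. Put
$$X=Z/q_n(AN/n),\qquad q_n=1+f/(nd),$$
where $f=0$ in (a) and $f\equiv B$ in (b). In (b) and (c) take $J=2$. In (c) we may assume that $f$ is smooth everywhere and bounded together with each derivative, since this changes $X$ only with exponentially small probability.

**Step 1: coordinates.** For a probability vector $Q$ near $p$, the inverse function theorem gives a smooth $\pi(Q)\in\mathcal M$ with $A\pi(Q)=AQ$. For $\pi'\in\mathcal M$, the vector $\log(\pi(Q)/\pi')$ lies in the row space of $A$. Hence
$$D(Q\|\pi')=D(Q\|\pi(Q))+D(\pi(Q)\|\pi').$$
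In particular, $\pi(Q)$ attains the infimum that defines $Z$.

The map $Q\mapsto(Q-\pi(Q),\pi(Q))\in\ker A\times\mathcal M$ is a local diffeomorphism. Apply the Morse lemma with parameters to $z\mapsto D(\pi+z\|\pi)$ on $\ker A$, and the ordinary Morse lemma to $D(\cdot\|p)$ on $\mathcal M$. We obtain smooth coordinates $(u,v)\in\mathbb R^d\times\mathbb R^{r-1}$, centered at $p$, in which
$$D(Q\|\pi(Q))=|u|^2/2,\qquad D(Q\|p)=(|u|^2+|v|^2)/2,$$
and $AQ$ depends only on $v$. These play the role of the signed roots in [8]. Write $f(AQ)=f_0(v)$, and extend $f_0$ to $\mathbb R^{r-1}$ so that it and its derivatives are bounded.

**Step 2: frequencies $|t|\le n^{1/4}$.** Let $\chi$ be a smooth cutoff, supported in the chart and equal to $1$ near $p$. On the hyperplane $\sum x_i=n$, with coordinates $x_1,\dots,x_{k-1}$, put
$$\omega(x)=\chi(x/n)\,a(n)^{-1}\prod_ia(x_i)\;e^{-nD(x/n\|p)}.$$
At integer points this is $\chi(x/n)\,\mathbb P(N=x)$. The cutoff removes exponentially small mass.

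In the variable $z=(x-np)/\sqrt n$, both $nD(x/n\|p)$ and $X$ have the form $n\psi_n(z/\sqrt n)$. Here $\psi_n$ has a critical point at $0$ and derivatives bounded uniformly in $n$. So their $z$-derivatives of positive order are $O(1+|z|)$. Moreover $nD(x/n\|p)\ge c|z|^2$. By Stirling's formula and Cauchy's estimates, the remaining factor of $\omega$ and its $z$-derivatives are $O(n^{-(k-1)/2})$.

It follows that every $x$-derivative of $\omega e^{itX}$ of order $l$ has $L^1$ norm
$$O_l\big((1+|t|)^l\,n^{-l/2}\big)=O_l(n^{-l/4}).$$
Poisson summation and integration by parts give the first formula below, and the same argument gives the second:
$$\mathbb Ee^{itX}=\int\omega\,e^{itX}dx+O(n^{-\infty}),\qquad \mathbb EZ=\int\omega\,Z\,dx+O(n^{-\infty}).\tag{14}$$

Change variables to $(\xi,\eta)=\sqrt n\,(u,v)$, and let $\gamma$ be the standard Gaussian density on $\mathbb R^{k-1}$. By Stirling's series, $\omega\,dx$ has density
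$$\gamma(\xi,\eta)\Big(\sum_{l=0}^Jn^{-l}a_l\big(\xi/\sqrt n,\eta/\sqrt n\big)+O(n^{-J-1})\Big),$$
where the $a_l$ are smooth, compactly supported and independent of $n$. By Taylor's theorem, this measure is within $O(n^{-J-1})$ in total variation of the signed measure
$$\nu_n=\gamma\sum_{i=0}^{2J+1}n^{-i/2}P_i(\xi,\eta)\,d\xi\,d\eta.$$
Each $P_i$ is a polynomial, independent of $n$, of degree at most $i$ and with the parity of $i$. Taking $t=0$ in (14) shows that $P_0=1$ and that $\int\gamma P_i=0$ for $i\ge1$.

Define
$$H_n(x)=\nu_n\Big\{|\xi|^2\le x\Big(1+\frac{f_0(\eta/\sqrt n)}{nd}\Big)\Big\}.$$
By (14), and because $0\le X\le Cn$,
$$|\mathbb Ee^{itX}-\hat H_n(t)|\le C\min(n^{-J-1},\,n|t|)\qquad(|t|\le n^{1/4}).\tag{15}$$
The Gaussian integral of a monomial in $\xi$ over $|\xi|^2\le x$ is zero for odd degree, and is a multiple of $F_{d+2l}(x)$ for degree $2l$. Integrating first in $\xi$, we conclude that
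$$|H_n'|\le C,\qquad|\hat H_n(t)|\le C|t|^{-d/2}.\tag{16}$$

**Step 3: frequencies $n^{1/4}\le|t|\le cn^J$.** For $z\in\mathbb Z^r$ put
$$G_s(z)=\sum_{x:\,Ax=z}\ \prod_ig_{\mu_i,s}(x_i),\qquad s(z)=1-\frac{2it}{q_n(z/n)}.$$
The difference $\sum_iY_{\mu_i}(N_i)-Z/2=\sup_{\pi\in\mathcal M}\sum_iN_i\log(\pi_i/p_i)$ depends only on $AN$. Let $\mathcal Y$ be the set of $z\in\mathbb Z^r$ with $z_1=n$ and $|z-nAp|\le\sqrt n\log n$. Splitting according to the value of $AN$, and using Hoeffding's inequality, we get
$$|\mathbb Ee^{itX}|\le a(n)^{-1}\sum_{z\in\mathcal Y}|G_{s(z)}(z)|+O(n^{-\infty}).\tag{17}$$

Let $A_i$ be the columns of $A$, numbered so that $A_1,\dots,A_r$ are independent. Let $\tilde g_i$ be the image of $g_{\mu_i,s}$ under $x\mapsto xA_i$. Put $G'=\tilde g_1*\cdots*\tilde g_{k-1}$ and $\Psi(s)=\max_i\Psi_{\mu_i}(s)$. By independence of the columns and (2),
$$\|\tilde g_1*\cdots*\tilde g_r\|_2=\prod_{i\le r}\|g_{\mu_i,s}\|_2\le Cn^{-r/4}.$$
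Convolution with each $\tilde g_i$ has norm at most $\Psi(s)$ on $\ell^2(\mathbb Z^r)$. Hence $\|G'\|_2\le Cn^{-r/4}\Psi(s)^{d-1}$.

Now $G_s(z)=\sum_xg_{\mu_k,s}(x)\,G'(z-xA_k)$. The map $(x,z)\mapsto z-xA_k$ is injective on $\mathbb Z\times\mathcal Y$, because the first entry of $A_k$ is $1$. So Cauchy–Schwarz gives
$$\sum_{z\in\mathcal Y}|G_s(z)|^2\le\|g_{\mu_k,s}\|_2^2\,\|G'\|_2^2\le Cn^{-(r+1)/2}\,\Psi(s)^{2(d-1)}.\tag{18}$$

Let $\Omega\subset\mathcal S$ be the union of the discs of radius $1/2$ about the points $s(z)$, $z\in\mathcal Y$. Its area $|\Omega|$ is $O(1)$ if $f$ is constant. In case (c), these points lie on a vertical segment of length $O(|t|n^{-3/2}\log n)$, so $|\Omega|=O(n^{1/2}\log n)$.

Since $G_s(z)$ is analytic in $s$, the value $|G_{s(z)}(z)|^2$ is at most a constant times the area integral of $|G_s(z)|^2$ over $\Omega$. If $c$ is small, Lemma 6 gives $\Psi(s)\le n^{-\kappa_J+o(1)}$ on $\Omega$. Also $a(n)^{-1}\le C\sqrt n$ and $|\mathcal Y|\le n^{(r-1)/2+o(1)}$. Apply Cauchy–Schwarz to (17) and integrate (18) over $\Omega$. This gives
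$$|\mathbb Ee^{itX}|\le|\Omega|^{1/2}\,n^{-(d-1)\kappa_J+o(1)}.$$

In (a) and (b), $(d-1)\kappa_J>J$. In (c), $(d-1)/16>2+1/4$. So in every case the right side is $O(n^{-J-\delta})$ for some $\delta>0$. Together with (15), (16) and $d\ge8J$, Esseen's inequality with $T=cn^J$ gives
$$\sup_x|\mathbb P(X\le x)-H_n(x)|=O(n^{-J}).\tag{19}$$

**Step 4: evaluating $H_n$.** Suppose first that $f=0$. The odd polynomials $P_i$ contribute nothing, and $P_{2i}$ contributes $n^{-i}\sum_{l\le i}c_{il}F_{d+2l}(x)$, where $\sum_lc_{il}=0$ for $i\ge1$. With (19), this proves (a).

The term of order $1/n$ is $c_{11}(F_{d+2}-F_d)/n$. The second formula in (14), with the same Taylor expansion, gives $\mathbb EZ=d+2c_{11}/n+O(n^{-2})$. Thus $B=2c_{11}$.

Now suppose $f_0(0)=B$. Integrate first in $\xi$, and use
$$F_{d+2l}(x(1+\zeta))=F_{d+2l}(x)+\zeta xF_{d+2l}'(x)+O(\zeta^2),$$
which holds uniformly in $x$, with
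$$\zeta=\frac{f_0(\eta/\sqrt n)}{nd}=\frac B{nd}+\frac{\nabla f_0(0)\cdot\eta}{n^{3/2}d}+O\Big(\frac{|\eta|^2}{n^2}\Big).$$
After the integration in $\xi$, the terms of orders $n^{-1/2}$ and $n^{-3/2}$ are odd in $\eta$, so they integrate to zero. Therefore
$$H_n(x)=F_d(x)+\frac B{2n}\Big(F_{d+2}(x)-F_d(x)+\frac{2x}dF_d'(x)\Big)+O(n^{-2}).$$
The bracket vanishes identically. With (19), this proves (b) and (c). ∎
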